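# A short construction of the Morse complex for Axiom A flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an Axiom A flow with strong transversality on a closed manifold, Meddane proved that the resolvent of the Lie derivative continues meromorphically to the complex plane, and that the resonant states at zero form a finite dimensional complex computing the De Rham cohomology. We give a short proof of both statements. Transversality forbids bounded orbits among the nonzero covectors that annihilate the vector field. This yields an invariant cone defined by two explicit inequalities. One cutoff to this cone and Gårding's inequality then replace the escape function and the calculus of variable order.

## 1. Introduction

Smale's Axiom A flows [Sm] include the gradient flows of Morse functions and the Anosov flows. In the gradient case, the cohomology of the manifold can be read from the dynamics: for suitable metrics, Laudenbach [La] and Harvey–Lawson [HL] realized the Morse complex as a complex of invariant currents. Meddane [Me] constructed an analogous complex for every Axiom A flow with strong transversality. The purpose of this article is to give a simpler proof of his result.

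Let $M$ be a smooth compact Riemannian manifold of dimension $n$ without boundary, and let $V$ be a smooth vector field with flow $\varphi^t$. We write $\Omega^k$ for the smooth complex $k$-forms and $\mathcal D'^k$ for the currents of degree $k$, that is, the $k$-forms with distributional coefficients. The Lie derivative $\mathcal L_V$ and the pullback
$$U_t=(\varphi^{-t})^*$$
act on both, and $\partial_tU_t=-\mathcal L_VU_t$.

> **Theorem 1** (Meddane). Suppose that $V$ is Axiom A and satisfies the transversality assumption (2.2). There are Hilbert spaces $\mathcal H_k$, $0\le k\le n$, with continuous inclusions $\Omega^k\subset\mathcal H_k\subset\mathcal D'^k$, and an integer $m\ge1$, such that the spaces
> $$C_V^k=\{u\in\mathcal H_k:\ \mathcal L_V^mu=0\}$$
> are finite dimensional and form a complex under $d$. The spectral projector $\pi_0:\Omega^\bullet\to C_V^\bullet$ is a chain map and induces an isomorphism in cohomology.

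The map $\pi_0$ is the residue at $z=0$ of the resolvent, which is defined for large $\operatorname{Re}z$ by
$$R(z)=(\mathcal L_V+z)^{-1}=\int_0^\infty e^{-tz}U_t\,dt. \tag{1.1}$$

> **Theorem 2** (Meddane). Under the same assumptions, $R(z):\Omega^k\to\mathcal D'^k$ has a meromorphic continuation to $\mathbb C$ in every degree $k$, with polar parts of finite rank.

Our Hilbert spaces differ from those of [Me]. The complex is the same, since in both constructions it is the image of the smooth forms under the residue of (1.1).

### 1.1. Earlier results on meromorphic continuation

For Anosov flows, the resolvent on functions was continued to $\mathbb C$ by Butterley and Liverani [BuL]. Faure and Sjöstrand [FS] gave a microlocal proof based on an escape function and on Sobolev spaces of variable order, and Dyatlov and Zworski [DZ1] treated forms microlocally. Dyatlov and Guillarmou [DG1, DG2] obtained the continuation near one basic set of an Axiom A flow. Dang and Rivière [DR1] obtained it globally for $C^1$-linearizable Morse–Smale flows.

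The only proof of the general case that we know is that of [Me], to which later work on counting resonances refers [JT, Jé]. It orders the basic sets and builds filtrations from unrevisited neighborhoods. It proves that the unions of the conormal bundles of the stable and unstable manifolds are closed, by following cones from one basic set to the next. It then combines three Lyapunov functions into an escape function, to which the analysis of [FS] is applied. The proof below needs none of these steps.

### 1.2. Earlier results on topology

Dang and Rivière [DR2] proved Theorem 1 for Anosov flows and for $C^1$-linearizable Morse–Smale flows. Their argument compares the chain homotopies given by Cartan's formula and by Hodge theory. It is used in [Me], and we use it as well.

### 1.3. Outline of the proof

Let $\Phi^t$ be the lift of the flow to $T^*M$. The proof has three steps.

- A covector with a bounded orbit vanishes on the stable and unstable directions. If it also vanishes on $V$, transversality forces it to be zero. By compactness, there is a time $T$ such that $\Phi^T$ or $\Phi^{-T}$ expands by a factor $4$ each covector that nearly annihilates $V$.
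- Among these covectors, those expanded by $\Phi^{-T}$ form a cone $\Gamma$ which $\Phi^{-T}$ maps strictly into itself. We measure currents in $H^s$ microlocally on $\Gamma$, and in $H^{-s}$ elsewhere.
- Gårding's inequality shows that $U_T$ contracts this norm by a factor $O(2^{-s})$, up to weak norms of $u$ and $\mathcal L_Vu$. After averaging the norm over $[0,T]$, this makes $\mathcal L_V+z$ Fredholm in a large half-plane.

Several ingredients are borrowed. The link between strong transversality and the absence of bounded cotangent orbits goes back to Mañé's work on diffeomorphisms [Ma1]. The compactness argument is classical in the theory of quasi-Anosov systems and linear flows [Ma2, SS, Sel]. Norms with different Sobolev exponents on different cones are due to Baladi and Tsujii [BT]. Taking such a norm over an interval of time, in order to obtain a semigroup, is a device of Baladi–Liverani [BaL] and Adam–Baladi [AB]. The spaces of [AB], for Anosov flows, are the closest to ours.

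Our contribution is the observation that the absence of bounded orbits alone supplies one global cone, and that this cone suffices for the analysis. Its definition involves no hyperbolic splitting, so fixed points, basic sets of different indices and connecting orbits are all treated at once.

### 1.4. Organization of the article

Section 2 recalls the dynamical assumptions, and Section 3 states the properties of the cone. Section 4 constructs the Hilbert spaces and proves Theorem 2. Section 5 proves Theorem 1. Section 6 contains the dynamical proofs and does not depend on Sections 4 and 5. The appendices state the textbook results from analysis that we use.

## 2. Dynamical preliminaries

The flow is *Axiom A* if its nonwandering set $\mathrm{NW}$ is hyperbolic and is the disjoint union of finitely many fixed points and the closure of the periodic orbits.

### 2.1. Stable and unstable manifolds

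For $y\in \mathrm{NW}$, let $W^s(y)$ be the set of $x\in M$ such that $\operatorname{dist}(\varphi^tx,\varphi^ty)\to0$ as $t\to+\infty$. Define $W^u(y)$ in the same way with $t\to-\infty$. We use two classical facts [Sm, HPPS, FH].

**(S1)** The sets $W^s(y)$ and $W^u(y)$ are immersed submanifolds. If $v$ is tangent to $W^s(y)$, then $|D\varphi^tv|\to0$ as $t\to+\infty$. If $v$ is tangent to $W^u(y)$, the same holds as $t\to-\infty$.

**(S2)** Each $x\in M$ belongs to $W^u(x_-)\cap W^s(x_+)$ for some $x_\pm\in\mathrm{NW}$.

### 2.2. The lift to the cotangent bundle

For $\xi\in T_x^*M$, put
$$\Phi^t\xi=\xi\circ (D_x\varphi^t)^{-1}\in T^*_{\varphi^tx}M,\qquad p(\xi)=\xi(V(x)).$$
The flow $\Phi^t$ is linear on fibers. Since $V$ is invariant and $M$ is compact, there is $c>0$ such that
$$p(\Phi^t\xi)=p(\xi),\qquad e^{-c|t|}|\xi|\le|\Phi^t\xi|\le e^{c|t|}|\xi|. \tag{2.1}$$

### 2.3. Transversality assumption

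Strong transversality requires the weak stable and weak unstable manifolds to meet transversally. Their tangent spaces are obtained by adding $\mathbb RV$ to those of $W^s$ and $W^u$. With $x_\pm$ as in (S2), the assumption therefore reads
$$T_xW^u(x_-)+T_xW^s(x_+)+\mathbb RV(x)=T_xM\qquad\text{for all }x\in M. \tag{2.2}$$
In the rest of the article, $V$ is Axiom A and satisfies (2.2).

## 3. An invariant cone for Axiom A flows

The three statements of this section are proved in Section 6.

**Lemma 3.1** (No bounded orbit). *If $p(\xi)=0$ and $\sup_{t\in\mathbb R}|\Phi^t\xi|<\infty$, then $\xi=0$.*

This is the only consequence of Axiom A and transversality that we shall use.

**Lemma 3.2** (Uniform expansion). *There are $T>0$ and $\delta>0$ such that, for all $\xi\in T^*M$,*
$$|p(\xi)|\le\delta|\xi|\quad\Longrightarrow\quad\max\big(|\Phi^T\xi|,|\Phi^{-T}\xi|\big)\ge4|\xi|.$$

Fix such $T$ and $\delta$, and define two closed conic subsets of $T^*M\setminus0$:
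$$
\begin{aligned}
\Gamma&=\{\xi\ne0:\ |\Phi^{-T}\xi|\ge2|\xi|,\ \ |p(\xi)|\le\delta|\xi|\},\\
\Gamma'&=\{\xi\ne0:\ |\Phi^{-T}\xi|\ge4|\xi|,\ \ |p(\xi)|\le\tfrac\delta2|\xi|\}.
\end{aligned}
$$
The cone $\Gamma'$ lies in the interior of $\Gamma$.

**Proposition 3.3** (Invariant cone).

1. *One has $\Phi^{-T}(\Gamma)\subset\Gamma'$.*
2. *Every $\xi\neq0$ satisfies at least one of the conditions*
$$|\Phi^T\xi|\ge4|\xi|,\qquad \xi\in\Gamma',\qquad |p(\xi)|>\tfrac\delta2|\xi|.$$

## 4. Anisotropic Sobolev spaces

We treat all degrees together, on $\Omega^\bullet=\bigoplus_k\Omega^k$. Let $\Delta$ be the Hodge Laplacian and $\Lambda^r=(1+\Delta)^{r/2}$. The Sobolev space $H^r$ carries the norm $\|u\|_r=\|\Lambda^ru\|_{L^2}$. We write $\Psi^r$ for the classical pseudodifferential operators of order $r$. The labels (A1)–(A4) refer to Appendix A.

By (A2), there is a degree-preserving operator $A\in\Psi^0$, with scalar principal symbol $a$, such that
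$$0\le a\le1,\qquad \operatorname{WF}(A)\subset\Gamma,\qquad\operatorname{WF}(1-A)\cap\Gamma'=\emptyset. \tag{4.1}$$
For $s\ge1$, set
$$N(u)=\big(\|Au\|_s^2+\|u\|_{-s}^2\big)^{1/2},\qquad J=\|U_T\|_{L^2\to L^2},\qquad\theta=2^{2-s}J.$$
Neither $T$ nor $J$ depends on $s$. Constants denoted by $C$ may depend on $s$.

### 4.1. The main estimate

**Proposition 4.1.** *For every $u\in\Omega^\bullet$,*
$$N(U_Tu)\le\theta N(u)+C\big(\|u\|_{-s-1}+\|\mathcal L_Vu\|_{-s-1}\big). \tag{4.2}$$

*Proof.* We estimate the two parts of $N(U_Tu)$ separately.

**The $H^s$ part.** Let $P=U_{-T}\Lambda^sAU_T$, so that $\|AU_Tu\|_s\le J\|Pu\|_0$. By (A3), $P$ belongs to $\Psi^s$ and has principal symbol $a(\Phi^T\xi)|\Phi^T\xi|^s$. Where this symbol is nonzero, we have $\Phi^T\xi\in\Gamma$ and hence $|\xi|\ge2|\Phi^T\xi|$. The symbol is therefore at most $2^{-s}|\xi|^s$. Gårding's inequality (A4), comparing $P$ with $2^{1-s}\Lambda^s$, gives
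$$\|PAu\|_0\le2^{1-s}\|Au\|_s+C\|Au\|_{-s-1}.$$
By Proposition 3.3(1), $\operatorname{WF}(P)\subset\Phi^{-T}(\Gamma)\subset\Gamma'$. Thus $P(1-A)$ is smoothing by (4.1), and
$$\|AU_Tu\|_s\le2^{1-s}J\|Au\|_s+C\|u\|_{-s-1}. \tag{4.3}$$

**The $H^{-s}$ part.** Let $Q=U_{-T}\Lambda^{-s}U_T\in\Psi^{-s}$, so that $\|U_Tu\|_{-s}\le J\|Qu\|_0$. Its principal symbol is $|\Phi^T\xi|^{-s}$, which is at most $e^{cTs}|\xi|^{-s}$. If the constant $b$ is large enough, then for all $\xi\ne0$,
$$|\Phi^T\xi|^{-s}<\max\Big(2^{-s}|\xi|^{-s},\ \ b\,a(\xi)|\xi|^{-s},\ \ b\,|p(\xi)|\,|\xi|^{-s-1}\Big).$$
Indeed, the three entries cover the three cases of Proposition 3.3(2), in the same order. Since $\mathcal L_V$ has scalar principal symbol $ip$, these entries are the moduli of the principal symbols of $2^{-s}\Lambda^{-s}$, $b\Lambda^{-s}A$ and $b\Lambda^{-s-1}\mathcal L_V$. By (A4),
$$\|Qu\|_0\le2^{-s}\|u\|_{-s}+b\|Au\|_{-s}+b\|\mathcal L_Vu\|_{-s-1}+C\|u\|_{-s-1}.$$
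Interpolation between $H^{s}$ and $H^{-s-1}$ gives $b\|Au\|_{-s}\le2^{-s}\|Au\|_s+C\|u\|_{-s-1}$. Hence
$$\|U_Tu\|_{-s}\le2^{-s}J\big(\|u\|_{-s}+\|Au\|_s\big)+C\big(\|u\|_{-s-1}+\|\mathcal L_Vu\|_{-s-1}\big). \tag{4.4}$$
Adding (4.3) and (4.4) proves (4.2). ∎

### 4.2. The Hilbert space

Let $\mathcal H$ be the completion of $\Omega^\bullet$ for the Hilbert norm
$$\|u\|_{\mathcal H}^2=\int_0^TN(U_tu)^2\,dt.$$
Forms of different degrees are orthogonal, so $\mathcal H=\bigoplus_k\mathcal H_k$. The operators $U_t$, $|t|\le T$, are uniformly bounded on each $H^r$. Consequently
$$C^{-1}\|u\|_{-s}\le\|u\|_{\mathcal H}\le C\|u\|_s. \tag{4.5}$$

The resulting map $\mathcal H\to H^{-s}$ is injective. To see this, let $(u_j)$ be a sequence of smooth forms which is Cauchy in $\mathcal H$ and tends to $0$ in $H^{-s}$. The functions $t\mapsto AU_tu_j$ converge in $L^2([0,T];H^s)$ and tend to $0$ in $L^2([0,T];H^{-s})$. Their limit is therefore $0$, and $\|u_j\|_{\mathcal H}\to0$. We obtain continuous inclusions
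$$\Omega^\bullet\subset H^s\subset\mathcal H\subset H^{-s}\subset\mathcal D'^\bullet.$$

The next lemma is needed only in Section 5.

**Lemma 4.2.** *If $B\in\Psi^0$, then $BU_T$ is bounded on $\mathcal H$.*

*Proof.* The operators $B_t=U_tBU_{-t}$, $0\le t\le T$, form a bounded set in $\Psi^0$. Put $A'=U_T(1-A)U_{-T}$. For smooth $v$,
$$AB_tU_Tv=AB_tU_T(Av)+(AB_tA')U_Tv.$$
The set $\operatorname{WF}(A')=\Phi^T(\operatorname{WF}(1-A))$ is disjoint from $\Gamma$, by Proposition 3.3(1) and (4.1). So $AB_tA'$ is smoothing, uniformly in $t$, by (A1). It follows that $N(B_tU_Tv)\le CN(v)$.

Taking $v=U_tu$ gives $N(U_tBU_Tu)\le CN(U_tu)$. Square this inequality, integrate over $[0,T]$, and extend by density. ∎

### 4.3. Spectral properties

> **Theorem 3** (Discrete spectrum). The operators $U_t$, $t\ge0$, form a strongly continuous semigroup on $\mathcal H$. Its generator is $-\mathcal L_V$, with domain
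> $$\mathrm{Dom}=\{u\in\mathcal H:\mathcal L_Vu\in\mathcal H\}.$$
> The inverse $R(z)$ of $\mathcal L_V+z:\mathrm{Dom}\to\mathcal H$ is given by (1.1) for large $\operatorname{Re}z$. It is meromorphic, with polar parts of finite rank, in the half-plane
> $$\operatorname{Re}z>\frac{\log\theta}{T}=\frac{\log(4J)-s\log2}{T}. \tag{4.6}$$

*Proof.* **The semigroup.** Since $\|\mathcal L_Vu\|_{-s-1}\le C\|u\|_{-s}$, estimate (4.2) implies $N(U_Tu)\le CN(u)$. For smooth $u$ and $0\le\tau\le T$, we deduce
$$\|U_\tau u\|_{\mathcal H}^2\le\int_0^{2T}N(U_tu)^2\,dt\le C\|u\|^2_{\mathcal H}.$$
Thus the pullbacks $U_\tau$, $0\le\tau\le T$, are uniformly bounded on $\mathcal H$. Strong continuity holds on smooth forms by (4.5), and on $\mathcal H$ by density.

If $(U_tu-u)/t$ converges in $\mathcal H$ as $t\to0^+$, then its limit is the current $-\mathcal L_Vu$, so $u\in\mathrm{Dom}$. Conversely, let $u\in\mathrm{Dom}$. The identity of currents $U_tu-u=-\int_0^tU_\tau\mathcal L_Vu\,d\tau$ holds in $\mathcal H$, so the difference quotient converges in $\mathcal H$. This identifies the generator. Formula (1.1) is the usual Laplace formula for the resolvent of a semigroup [EN, II.1.10].

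**The Fredholm estimate.** Apply (4.2) to $U_tu$ and take the norm in $L^2([0,T])$. Since $U_t$ commutes with $\mathcal L_V$, we get
$$\|U_Tu\|_{\mathcal H}\le\theta\|u\|_{\mathcal H}+C\big(\|u\|_{-s-1}+\|\mathcal L_Vu\|_{-s-1}\big). \tag{4.7}$$
Every term is continuous on $\mathcal H$, so (4.7) holds for all $u\in\mathcal H$. For $u\in\mathrm{Dom}$, integrating the derivative of $e^{-tz}U_tu$ gives
$$u=e^{-Tz}U_Tu+\int_0^Te^{-tz}U_t(\mathcal L_V+z)u\,dt.$$
Take norms, use (4.7), and write $\mathcal L_Vu=(\mathcal L_V+z)u-zu$ in its last term. The result is
$$\big(1-\theta e^{-T\operatorname{Re}z}\big)\|u\|_{\mathcal H}\le C_z\big(\|(\mathcal L_V+z)u\|_{\mathcal H}+\|u\|_{-s-1}\big).$$

In the half-plane (4.6), the factor on the left is positive. After increasing $C_z$, the right side then bounds the graph norm of $u$. The inclusion of $\mathrm{Dom}$ in $H^{-s-1}$ is compact, because it factors through $H^{-s}$. Finally, $\mathcal L_V+z$ is invertible for large $\operatorname{Re}z$. Lemma B.1 now gives the meromorphic continuation. ∎

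*Proof of Theorem 2.* Theorem 3 continues (1.1) to the half-plane (4.6), as a degree-preserving family of operators $H^s\to H^{-s}$. On smooth forms, the continuations obtained for different $s$ agree by the identity theorem. These half-planes exhaust $\mathbb C$ as $s\to\infty$. ∎

## 5. Construction of the Morse–De Rham complex

Fix $s$ so large that $\theta<1$. Then $0$ lies in the half-plane (4.6). Let $\pi_0$ and $R_0$ be the coefficients of $z^{-1}$ and $z^0$ in the Laurent expansion of $R(z)$ at $0$, and let $m\ge1$ be at least the order of the pole. The operator $\pi_0$ is the Riesz projector at $0$. It has finite rank, and its range is the kernel of the $m$-th power of the generator [Ka, III.6.5]. The constant term in $(\mathcal L_V+z)R(z)=1$ gives
$$1=\pi_0+\mathcal L_VR_0\qquad\text{on }\mathcal H. \tag{5.1}$$

We also use the Hodge decomposition. Let $\pi_\Delta$ be the orthogonal projector onto the harmonic forms, which are smooth and closed. Let $G\in\Psi^{-2}$ be the Green operator of $\Delta$, and put $K=d^*G\in\Psi^{-1}$. On currents,
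$$1=\pi_\Delta+dK+Kd,\qquad\pi_\Delta d=0. \tag{5.2}$$
In particular, a smooth form $\omega$ which is exact as a current has the smooth primitive $K\omega$.

*Proof of Theorem 1.* **The spaces $C_V^k$ are finite dimensional.** Suppose that $u\in\mathcal H$ satisfies $\mathcal L_V^mu=0$ as a current. Taylor's formula gives
$$U_tu=\sum_{j=0}^{m-1}\frac{(-t)^j}{j!}\mathcal L_V^ju,\qquad t\in\mathbb R. \tag{5.3}$$
This polynomial takes values in $\mathcal H$ for all $t\ge0$, so its coefficients lie in $\mathcal H$. Hence $u$ belongs to the kernel of the $m$-th power of the generator. Therefore $C_V^k=\pi_0(\mathcal H_k)$, which is finite dimensional. Since $\Omega^k$ is dense in $\mathcal H_k$, it follows that
$$C_V^k=\pi_0(\Omega^k). \tag{5.4}$$
Formula (5.3) also shows that $U_t$ preserves $C_V^k$ for every real $t$.

**They form a complex.** If $u$ and $du$ both belong to $\mathcal H$, then (1.1) gives $dR(z)u=R(z)du$ for large $\operatorname{Re}z$. Both sides are meromorphic in (4.6) with values in $H^{-s-1}$, so their Laurent coefficients at $0$ agree:
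$$d\pi_0u=\pi_0du,\qquad dR_0u=R_0du\qquad\text{whenever }u,du\in\mathcal H. \tag{5.5}$$
This applies to smooth forms. With (5.4), it shows that $dC_V^k\subset C_V^{k+1}$ and that $\pi_0:\Omega^\bullet\to C_V^\bullet$ is a chain map.

**The induced map is injective.** Let $\omega\in\Omega^k$ be closed, with $\pi_0\omega=dv$ for some $v\in C_V^{k-1}$. By (5.5), $dR_0\omega=0$. Equation (5.1) and Cartan's formula $\mathcal L_V=d\iota_V+\iota_Vd$ give
$$\omega=d\big(v+\iota_VR_0\omega\big).$$
Thus $\omega$ is exact as a current, and it has a smooth primitive by (5.2).

**The induced map is onto.** Let $u\in C_V^k$ be closed, and put $\omega=\pi_\Delta u$. This is a smooth closed form, and $u=\omega+dKu$ by (5.2). Since $U_{-T}u\in C_V^k\subset\mathcal H$, Lemma 4.2 shows that $Ku=KU_T(U_{-T}u)$ belongs to $\mathcal H$. So does $dKu=u-\omega$. We may therefore apply (5.5) to $Ku$, which gives
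$$u=\pi_0u=\pi_0\omega+d(\pi_0Ku),\qquad\pi_0Ku\in C_V^{k-1}.$$
The class of $u$ is thus the image of the class of $\omega$. ∎

## 6. Proofs of the dynamical results

### 6.1. Proof of Lemma 3.1: no bounded orbit

Let $\xi\in T_x^*M$ have a bounded orbit, and choose $x_\pm$ as in (S2). For every $v\in T_xM$ and $t\in\mathbb R$,
$$|\xi(v)|=|(\Phi^t\xi)(D\varphi^tv)|\le\Big(\sup_{\tau\in\mathbb R}|\Phi^\tau\xi|\Big)\,|D\varphi^tv|.$$
Letting $t\to\pm\infty$ and using (S1), we see that $\xi$ vanishes on $T_xW^s(x_+)$ and on $T_xW^u(x_-)$. If it also vanishes on $V(x)$, then $\xi=0$ by (2.2). ∎

### 6.2. Proof of Lemma 3.2: uniform expansion

Suppose that the statement fails with $T=j$ and $\delta=1/j$, for every integer $j\ge1$. Then there are covectors $\xi_j$ such that
$$|\xi_j|=1,\qquad|p(\xi_j)|\le1/j,\qquad|\Phi^{j}\xi_j|<4,\qquad|\Phi^{-j}\xi_j|<4.$$
Let $\mu_j=\max_{|t|\le j}|\Phi^t\xi_j|\ge1$, and let $t_j$ be a time at which this maximum is attained.

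If $(\mu_j)$ has a bounded subsequence, take a limit point of the corresponding $\xi_j$ in the unit cosphere bundle. It satisfies $p=0$ and has a bounded orbit, which contradicts Lemma 3.1.

Otherwise $\mu_j\to\infty$. Applying (2.1) from the endpoint of $[-j,j]$ nearest to $t_j$ gives $\mu_j\le4e^{c(j-|t_j|)}$. Hence $j-|t_j|\to\infty$. The unit covectors $\eta_j=\mu_j^{-1}\Phi^{t_j}\xi_j$ satisfy
$$|p(\eta_j)|\le1/j,\qquad|\Phi^t\eta_j|\le1\quad\text{for }|t|\le j-|t_j|.$$
Any limit point of $(\eta_j)$ again contradicts Lemma 3.1. ∎

### 6.3. Proof of Proposition 3.3: the invariant cone

(1) Let $\xi\in\Gamma$ and $\eta=\Phi^{-T}\xi$. Then $|\xi|\le|\eta|/2$, so
$$|p(\eta)|=|p(\xi)|\le\tfrac\delta2|\eta|,\qquad|\Phi^T\eta|=|\xi|<4|\eta|.$$
Lemma 3.2 forces $|\Phi^{-T}\eta|\ge4|\eta|$. Hence $\eta\in\Gamma'$.

(2) Suppose that $|p(\xi)|\le\frac\delta2|\xi|$ and $\xi\notin\Gamma'$. Then $|\Phi^{-T}\xi|<4|\xi|$, and Lemma 3.2 gives $|\Phi^T\xi|\ge4|\xi|$. ∎

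## Appendix A. Pseudodifferential operators

We use the classical calculus of constant order on a closed manifold [Hö, §18.1], acting on forms. The principal symbol of $P$ is denoted by $\sigma(P)$. The wavefront set $\operatorname{WF}(P)\subset T^*M\setminus0$ is the smallest closed cone outside which the full symbol of $P$ has order $-\infty$. The operator $\Lambda^r$ belongs to $\Psi^r$ and has scalar principal symbol $|\xi|^r$ [See].

**(A1) Calculus.** An operator in $\Psi^q$ is bounded from $H^r$ to $H^{r-q}$. Principal symbols multiply, and $\operatorname{WF}(PQ)\subset\operatorname{WF}(P)\cap\operatorname{WF}(Q)$. An operator with empty wavefront set is smoothing, that is, bounded from $H^r$ to $H^{r'}$ for all $r,r'$.

If $B$ ranges over a bounded subset of $\Psi^0$, its norm on each $H^r$ stays bounded. If moreover $\operatorname{WF}(P)\cap\operatorname{WF}(Q)=\emptyset$, then so does the norm of $PBQ:H^r\to H^{r'}$, for all $r,r'$.

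**(A2) Cutoffs.** If a closed cone $\Gamma'$ lies in the interior of a closed cone $\Gamma$, there is a degree-preserving $A\in\Psi^0$ satisfying (4.1). To construct it, take a smooth function $a:T^*M\setminus 0\to[0,1]$ that is homogeneous of degree $0$, supported in $\Gamma$ and equal to $1$ near $\Gamma'$. Quantize $a\cdot\mathrm{Id}$ in charts and sum with a partition of unity.

**(A3) Change of variables.** If $P\in\Psi^q$, then $U_{-t}PU_t\in\Psi^q$, and these operators form a bounded set when $t$ ranges over a compact interval. One has
$$\operatorname{WF}(U_{-t}PU_t)=\Phi^{-t}(\operatorname{WF}(P)).$$
If $\sigma(P)$ is scalar, then $\sigma(U_{-t}PU_t)=\sigma(P)\circ\Phi^t$. This is the coordinate invariance of the calculus [Hö, Theorem 18.1.17]. In charts, $U_t$ is a change of variables followed by multiplication by a smooth invertible matrix, and conjugation by that matrix does not change a scalar principal symbol.

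**(A4) Gårding's inequality.** Let $P_0,\dots,P_\ell\in\Psi^q$ have scalar principal symbols, with $|\sigma(P_0)|<\max_{j\ge1}|\sigma(P_j)|$ everywhere on $T^*M\setminus0$. Then for every $r\in\mathbb R$ there is $C$ such that
$$\|P_0u\|_0\le\sum_{j=1}^\ell\|P_ju\|_0+C\|u\|_r,\qquad u\in\Omega^\bullet.$$
Indeed, the symmetric operator $W=\sum_{j\ge1}P_j^*P_j-P_0^*P_0$ has principal symbol at least $\varepsilon|\xi|^{2q}$ for some $\varepsilon>0$, by compactness of the cosphere bundle. The ordinary Gårding inequality [Ta, Ch. 7, §6] gives $\langle Wu,u\rangle\ge-C^2\|u\|_r^2$. Rearranging and taking square roots gives the claim.

## Appendix B. Analytic Fredholm theory

**Lemma B.1.** *Let $X,Y,Z$ be Hilbert spaces and let $E:X\to Z$ be compact. Let $F(z):X\to Y$ be a holomorphic family of bounded operators on a connected open subset of $\mathbb C$, invertible at one point. Suppose that for each $z$ there is $C_z$ such that*
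$$\|u\|_X\le C_z\big(\|F(z)u\|_Y+\|Eu\|_Z\big),\qquad u\in X.$$
*Then $F(z)^{-1}$ is meromorphic, with polar parts of finite rank.*

*Proof.* The estimate implies that $F(z)$ has finite dimensional kernel and closed range [Hö, Proposition 19.1.3]. The index of such operators, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant [Hö, Theorem 19.1.5]. It vanishes at one point, hence everywhere. So $F$ is a holomorphic family of Fredholm operators which is invertible at one point, and the analytic Fredholm theorem [DZ2, Theorem C.8] gives the conclusion. ∎
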